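\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Existence and products of metric spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

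\begin{document}

\begin{abstract}
A spectral triple is metric if its noncommutative (Connes) distance induces the weak$^*$ topology on the state space. We show that the product of two metric spectral triples need not be metric, and we determine exactly on which algebras this failure can occur: all products of metric spectral triples on separable unital $C^*$-algebras $A$ and $B$ are metric if and only if $A$ or $B$ is subhomogeneous. If the irreducible representations of $A$ have dimension at most $n$, then the diameter of the product is at most $\sqrt n\,(3+2\log n)$ times the sum of the diameters of the factors, and the exponent $1/2$ is optimal.

On the way, we prove that every separable unital $C^*$-algebra carries a metric spectral triple, and that such a triple exists in every $K$-homology class.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a separable unital $C^*$-algebra with state space $S(A)$. A \textit{spectral triple} $\calT=(\calA,H,D)$ on $A$ consists of a faithful unital representation of $A$ on a Hilbert space $H$, a self-adjoint operator $D$ with compact resolvent, and a dense unital $*$-subalgebra $\calA$ whose elements preserve the domain of $D$ and have bounded commutator with $D$. We write $L(a)=\Norm{[D,a]}$. Following Connes \cite{Con89}, the \textit{noncommutative distance} between two states is
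\begin{equation}\label{eq:def}
 d^D(\varphi,\varphi')=\sup\bigl\{\,|\varphi(a)-\varphi'(a)| \;:\; a\in\calA,\ L(a)\le1\,\bigr\},
\end{equation}
and $\diam\calT$ denotes the supremum of these distances. The triple is \textit{metric} (or is a \textit{spectral metric space}) if $d^D$ is a metric inducing the weak$^*$ topology on $S(A)$. This is the property that makes $\calT$ a compact quantum metric space in the sense of Rieffel \cite{Rie98}.

Our subject is the behavior of this property under \textit{products}. Spectral triples $\calT_1$ on $A$ and $\calT_2$ on $B$ have a product $\calT_1\times\calT_2$ on the minimal tensor product $A\otimes B$; the definition is recalled in Section \ref{sect:prelim}. A product of compact metric spaces is a compact metric space, and the corresponding question here is whether
\begin{equation}\label{eq:question}
 \calT_1 \text{ and } \calT_2 \text{ are metric}\quad\Longrightarrow\quad \calT_1\times\calT_2 \text{ is metric}.
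\end{equation}
D'Andrea and Martinetti \cite{DM13} bounded the distance between two \textit{product} states by the sum of the distances in the factors. Kaad \cite{Kaa24} proved \eqref{eq:question} when the factors satisfy a stronger, matricial form of the metric property. Farsi and Latr\'emoli\`ere \cite{FL24} observed that \eqref{eq:question} holds when one algebra is abelian, and they recorded that it is not known in general under what condition a product of metric spectral triples is metric.

We show that \eqref{eq:question} is false, and that it fails on every pair of algebras apart from a small extension of the abelian case. Recall that $A$ is \textit{$n$-subhomogeneous} if each of its irreducible representations has dimension at most $n$, and \textit{subhomogeneous} if this holds for some $n$.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be separable unital $C^*$-algebras.
\begin{itemize}
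 \item[(i)] If $A$ or $B$ is subhomogeneous, then \eqref{eq:question} holds for all spectral triples $\calT_1$ on $A$ and $\calT_2$ on $B$.
 \item[(ii)] If neither is subhomogeneous, then there are metric spectral triples $\calT_1$ on $A$ and $\calT_2$ on $B$, and a state of $A\otimes B$ whose distance in $\calT_1\times\calT_2$ from every product state is infinite. In particular, $\calT_1\times\calT_2$ is not metric.
\end{itemize}
In {\rm(ii)} we may take $\calT_1=\calT_2$ if $A=B$. If $A$ and $B$ are residually finite-dimensional, both triples may be taken $p$-summable for all $p>0$.
\end{theorem}

Part (ii) presupposes that $A$ has a metric spectral triple at all. Such triples have been found for one class of algebras at a time. The known cases include abelian algebras \cite{CI07}, AF algebras \cite{CI06}, reduced algebras of hyperbolic groups and of groups of polynomial growth \cite{OR05,CR17}, and certain crossed products and extensions \cite{HSWZ13,HZ17}. We know of no earlier general existence theorem, and our second result supplies one.

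A \textit{filtration} of $A$ is a sequence of finite-dimensional subspaces $\C1=V_0\subseteq V_1\subseteq\cdots$ with dense union such that $V_m^*=V_m$ and $V_lV_m\subseteq V_{l+m}$. Every separable unital $C^*$-algebra has one: choose generators $s_1,s_2,\dots$, give $s_i$ and $s_i^*$ degree $i$, and let $V_m$ be spanned by the words of total degree at most $m$.

\begin{theorem}\label{thm:exist}
Every separable unital $C^*$-algebra $A$ has a metric spectral triple. More precisely, for each filtration $(V_m)$ of $A$ there is a metric spectral triple with $\calA=\bigcup_m V_m$ such that, for all $m\ge0$,
\begin{equation}\label{eq:BJ}
 L(v)\le m\Norm{v}\quad(v\in V_m),\qquad \dist(a,V_m)\le\frac{L(a)}{m+1}\quad(a\in\calA).
\end{equation}
If $\dim V_m=O(m^\delta)$, then this triple is $p$-summable for all $p>\delta$.
\end{theorem}

The inequalities \eqref{eq:BJ} are analogues of those of Bernstein and Jackson, and they can hold simultaneously with equality (Example \ref{ex:circle}). The $K$-homology class of a metric spectral triple can also be prescribed (Corollary \ref{cor:K}).

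In the subhomogeneous case, it is natural to ask how much larger than its factors a product can be. We determine the order of growth up to a logarithm.

\begin{theorem}\label{thm:diam}
If $\calT_1$ and $\calT_2$ are metric spectral triples on $A$ and $B$, and $A$ is $n$-subhomogeneous, then
\[ \diam(\calT_1\times\calT_2)\le\sqrt n\,(3+2\log n)\,(\diam\calT_1+\diam\calT_2).\]
On the other hand, for each $n\ge2$ there is a spectral triple $\calT$ on $M_n(\C)$ with $\diam\calT\le4$ and $\diam(\calT\times\calT)\ge\sqrt n/2$.
\end{theorem}

Our approach has a loose parallel in Swartz's work on edge deletion in finite graphs \cite{Sw26}. To measure the effect of one edge on the norm of a commutator, he chooses two vectors at which a norm is attained and compresses to the subspace spanned by these and the endpoints of the edge, after which the size of the graph plays no role \cite[Lemma 5.2]{Sw26}. We use finite-dimensional compression in two opposite directions. First, the distance from an element of $A$ to $V_m$ is attained on a single pair of vectors. It can therefore be detected by a piece of Dirac operator whose rank is at most $\dim V_m$, however large $A$ may be. Second, a piece of finite rank interacts with an element of $A\otimes B$ only through its range, and an entangled element can be almost zero on every such range. The first fact makes the factors metric, and the second spoils their product. The proofs do not rely on any theorem of \cite{Sw26}.

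Section \ref{sect:prelim} fixes notation and states the standard results that we use. Section \ref{sect:example} contains the matrix example of Theorem \ref{thm:diam}, which shows the mechanism in its simplest form. In Section \ref{sect:subhom} we treat products with a subhomogeneous factor, proving Theorem \ref{thm:main}(i) and the rest of Theorem \ref{thm:diam}. Theorem \ref{thm:exist} is proved in Section \ref{sect:exist}, and Theorem \ref{thm:main}(ii) in Section \ref{sect:fail}.

\section{Preliminaries}\label{sect:prelim}

For self-adjoint $a$, let $\osc(a)$ be the difference between the largest and smallest points of its spectrum. The supremum in \eqref{eq:def} may be restricted to self-adjoint elements, so
\[ \diam\calT=\sup\{\osc(a): a=a^*\in\calA,\ L(a)\le1\}.\]
A triple is \textit{$p$-summable} if $\Tr(1+D^2)^{-p/2}<\infty$. We verify the metric property through Rieffel's criterion.

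\begin{proposition}[{\cite[Theorem 1.8]{Rie98}}]\label{prop:rieffel}
A spectral triple is metric if and only if the image of $\{a\in\calA:L(a)\le1\}$ in $A/\C1$ is totally bounded.
\end{proposition}

We also need three classical facts. The first follows from the polar decomposition of functionals \cite[Section III.4]{Tak79}, the second is Kadison's transitivity theorem \cite[Theorem 5.2.2]{Mur90}, and the third is Bernstein's inequality.

\begin{proposition}\label{prop:classical}
Let $A$ be a unital $C^*$-algebra.
\begin{itemize}
 \item[(i)] Every linear functional of norm one on $A$ has the form $x\mapsto\langle\pi(x)\xi,\eta\rangle$, where $\pi$ is a unital representation and $\xi,\eta$ are unit vectors.
 \item[(ii)] If $\pi$ is an irreducible representation on $K$, $E\subseteq K$ is a finite-dimensional subspace, and $T\in B(K)$ is self-adjoint, then $\pi(x)|_E=T|_E$ for some self-adjoint $x\in A$.
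 \item[(iii)] A trigonometric polynomial $q$ of degree at most $m$ satisfies $|q'(0)|\le m\sup|q|$.
\end{itemize}
\end{proposition}

A triple is \textit{even} if it comes with a self-adjoint unitary $\gamma$ that commutes with $A$ and anticommutes with $D$, and \textit{odd} otherwise. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. An odd triple gives rise to an even one with operator $D\otimes\sigma_1$ and $\gamma=1\otimes\sigma_3$. This doubling does not change any of the seminorms considered below, so our examples exist in both parities.

The product of $\calT_1=(\calA,H_1,D_1)$ and $\calT_2=(\calB,H_2,D_2)$ has as its algebra the algebraic tensor product $\calA\odot\calB$. Its operator is $D_1\otimes1+\gamma\otimes D_2$ if $\calT_1$ is even, the symmetric expression if only $\calT_2$ is even, and $D_1\otimes1\otimes\sigma_1+1\otimes D_2\otimes\sigma_2$ if both are odd. For $z=\sum_i a_i\otimes b_i\in\calA\odot\calB$, put
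\[ \partial_1z=\sum_i[D_1,a_i]\otimes b_i,\qquad \partial_2z=\sum_i a_i\otimes[D_2,b_i].\]
For a state $\psi$ of $B$, the slice map $\id\otimes\psi\colon B(H_1)\otimes B\to B(H_1)$ is a contraction, and similarly on the other side.

\begin{lemma}\label{lem:product}
Let $z\in\calA\odot\calB$, and let $L$ be the seminorm of $\calT_1\times\calT_2$.
\begin{itemize}
 \item[(i)] $\max(\Norm{\partial_1z},\Norm{\partial_2z})\le L(z)\le\Norm{\partial_1z}+\Norm{\partial_2z}$.
 \item[(ii)] If $\calT_1$ and $\calT_2$ are metric, then for $\varphi,\varphi'\in S(A)$ and $\psi,\psi'\in S(B)$,
 \begin{align*}
 |(\varphi\otimes\psi)(z)-(\varphi'\otimes\psi')(z)|&\le d^{D_1}(\varphi,\varphi')\Norm{(\id\otimes\psi)(\partial_1z)}\\
 &\qquad+d^{D_2}(\psi,\psi')\Norm{(\varphi'\otimes\id)(\partial_2z)}.
 \end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
If $\calT_1$ is even, the commutator of the product operator with $z$ is $\partial_1z+(\gamma\otimes1)\partial_2z$. Conjugation by $\gamma\otimes1$ negates the first term and fixes the second, and (i) follows. The case where only $\calT_2$ is even is symmetric. If both triples are odd, we conjugate by $1\otimes1\otimes\sigma_1$ instead.

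For (ii), the element $a=(\id\otimes\psi)(z)$ lies in $\calA$ and satisfies $[D_1,a]=(\id\otimes\psi)(\partial_1z)$. Hence the first term on the right bounds $|(\varphi\otimes\psi)(z)-(\varphi'\otimes\psi)(z)|$. In the same way, the second bounds $|(\varphi'\otimes\psi)(z)-(\varphi'\otimes\psi')(z)|$.
\end{proof}

Finally, let $\Pi$ be the set of product states $\varphi\otimes\psi$. For $y\in A\otimes B$ we put
\[ \Norm{y}_\Pi=\sup_{\omega\in\Pi}|\omega(y)|,\]
and for self-adjoint $y$ we put $\osc_\Pi(y)=\sup_{\omega\in\Pi}\omega(y)-\inf_{\omega\in\Pi}\omega(y)$.

\section{An example of a product with large diameter}\label{sect:example}

In this section we construct the triple in the second half of Theorem \ref{thm:diam}. Its Dirac operator is a direct sum of pieces of rank one.

\begin{proposition}\label{prop:example}
Let $n\ge2$, and let $U$ be a finite set of unit vectors in $\C^n$ such that every rank-one projection is within $1/4$, in norm, of some $uu^*$ with $u\in U$. Let $\calT$ be the triple on $M_n(\C)$ with $H=\bigoplus_{u\in U}\C^n$ and $D=\bigoplus_{u\in U}uu^*$. Then $\diam\calT\le4$ and $\diam(\calT\times\calT)\ge\sqrt n/2$.
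\end{proposition}

\begin{proof}
Let $a$ be a self-adjoint matrix and $u$ a unit vector, and set $v=au-\langle au,u\rangle u$. Then $v\perp u$ and $[uu^*,a]=uv^*-vu^*$. This commutator lives on the span of $u$ and $au$, and
\begin{equation}\label{eq:variance}
 \Norm{[uu^*,a]}^2=\Norm{v}^2=\langle a^2u,u\rangle-\langle au,u\rangle^2.
\end{equation}
Take orthonormal eigenvectors $u_\pm$ for the two extreme eigenvalues of $a$, and let $u_0=(u_++u_-)/\sqrt2$. By \eqref{eq:variance}, $\Norm{[u_0u_0^*,a]}=\osc(a)/2$. Since $\Norm{[T,a]}\le\Norm{T}\osc(a)$ for every matrix $T$, the choice of $U$ gives $L(a)\ge\osc(a)/4$. Thus $\diam\calT\le4$.

Now let $\Omega=n^{-1/2}\sum_ie_i\otimes e_i$ and $z=\Omega\Omega^*$, so that $\osc(z)=1$. For every unit vector $u$, the projections $uu^*\otimes1$ and $1\otimes uu^*$ have expectation $1/n$ in $\Omega$. Applying \eqref{eq:variance} to the vector $\Omega$, we see that their commutators with $z$ have norm at most $n^{-1/2}$. By Lemma \ref{lem:product}(i), $L(z)\le2n^{-1/2}$, which proves the second claim.
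\end{proof}

\section{Products with a subhomogeneous factor}\label{sect:subhom}

Throughout this section, $A$ is $n$-subhomogeneous and $\calT_1,\calT_2$ are metric. We first show that product states control the whole of $A\otimes B$.

\begin{lemma}\label{lem:entries}
Let $y\in A\otimes B$ be self-adjoint.
\begin{itemize}
 \item[(i)] $\Norm{y}\le2n\Norm{y}_\Pi$, and $\Norm{y}\le n\Norm{y}_\Pi$ if $y\ge0$.
 \item[(ii)] If $\omega=\varphi\otimes\psi$ with $\varphi$ pure, then $\omega(y^2)\le\omega(y)^2+n\osc_\Pi(y)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible representation of $A$ with orthonormal basis $e_1,\dots,e_{n'}$, where $n'\le n$. Write $(\pi\otimes\id)(y)$ as a matrix $(y_{ij})$ over $B$. For any state $\varphi$ of $A$, the slice $(\varphi\otimes\id)(y)$ is self-adjoint and therefore has norm at most $\Norm{y}_\Pi$. This gives $\Norm{y_{ii}}\le\Norm{y}_\Pi$ and, by polarization, $\Norm{y_{ij}}\le2\Norm{y}_\Pi$.

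The norm of $(y_{ij})$ is at most $n\max_{i,j}\Norm{y_{ij}}$, and it is at most $\sum_i\Norm{y_{ii}}$ when the matrix is positive. Taking the supremum over $\pi$ proves (i).

For (ii), choose $\pi$ and the basis so that $\varphi$ is the vector state of $e_1$. Then
\[ \omega(y^2)=\sum_i\psi(y_{i1}^*y_{i1})\le4n\Norm{y}_\Pi^2.\]
Apply this to $y-c$, where the real number $c$ is chosen so that $\Norm{y-c}_\Pi=\osc_\Pi(y)/2$, and use $\omega(y^2)-\omega(y)^2\le\omega((y-c)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
The argument is symmetric in the two factors, so we may assume that $A$ is $n$-subhomogeneous. Fix $\omega_0\in\Pi$ and let
\[ \mathcal L=\{z\in\calA\odot\calB: L(z)\le1,\ \omega_0(z)=0\}.\]
By Lemma \ref{lem:product}, the functions $(\varphi,\psi)\mapsto(\varphi\otimes\psi)(z)$ with $z\in\mathcal L$ are $1$-Lipschitz on the compact metric space $(S(A)\times S(B),\,d^{D_1}+d^{D_2})$. They all vanish at one point, so the Arzel\`a--Ascoli theorem shows that $\mathcal L$ is totally bounded for $\Norm{\cdot}_\Pi$. Applying Lemma \ref{lem:entries}(i) to real and imaginary parts gives $\Norm{y}\le4n\Norm{y}_\Pi$ for all $y$. Hence $\mathcal L$ is totally bounded in norm, and Proposition \ref{prop:rieffel} applies.
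\end{proof}

This argument bounds the diameter with a factor of order $n$. To reach $\sqrt n$ we also use the Leibniz rule. The doubling argument below is the one by which a Poincar\'e inequality yields exponential concentration; see \cite{AS94}.

\begin{proof}[Proof of Theorem \ref{thm:diam}]
The second assertion is Proposition \ref{prop:example}. For the first, put $\Delta=\diam\calT_1+\diam\calT_2$ and $\kappa=\sqrt n\,\Delta$. If $\Delta=0$, then $A=B=\C$, so we assume $\Delta>0$. Let $z\in\calA\odot\calB$ be self-adjoint with $L(z)\le1$, and define
\[ F(t)=\sup_{\omega\in\Pi}\omega(e^{tz})\qquad(t\ge0).\]
Jensen's inequality gives $F(st)\le F(t)^s$ for $0\le s\le1$.

We claim that
\begin{equation}\label{eq:oscexp}
 \osc_\Pi(e^{tz})\le\Delta\,t\,F(2t)^{1/2}.
\end{equation}
Let $y_k$ be the $k$th Taylor polynomial of $e^{tz}$. By the Leibniz rule, $\partial_1y_k$ converges in norm to
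\[ W=t\int_0^1e^{stz}(\partial_1z)e^{(1-s)tz}\,ds.\]
Let $\psi\in S(B)$ have GNS vector $\xi_\psi$. In the corresponding representation, $\id\otimes\psi$ is compression by the isometry $J\colon h\mapsto h\otimes\xi_\psi$, and
\[ \Norm{e^{stz}J}^2=\Norm{(\id\otimes\psi)(e^{2stz})}\le F(2st)\le F(2t)^s.\]
Since $\Norm{\partial_1z}\le1$, it follows that $\Norm{(\id\otimes\psi)(W)}\le tF(2t)^{1/2}$. The same estimate holds for the second factor. Applying Lemma \ref{lem:product}(ii) to $y_k$ and letting $k\to\infty$ proves \eqref{eq:oscexp}.

The supremum defining $F$ may be restricted to product states with $\varphi$ pure. Lemma \ref{lem:entries}(ii) and \eqref{eq:oscexp} therefore give
\[ F(2t)\le F(t)^2+\kappa^2t^2F(2t).\]
Put $G(t)=t^{-1}\log F(t)$. Since $-\log(1-x)\le4x/3$ for $0\le x\le1/4$, we obtain
\[ G(2t)\le G(t)+\tfrac23\kappa^2t\qquad\bigl(0<t\le1/(2\kappa)\bigr).\]
As $t\to0$, $G(t)$ tends to $\mu=\sup_{\omega\in\Pi}\omega(z)$. Summing over $t=2^{-j}/\kappa$, $j\ge1$, gives $G(1/\kappa)\le\mu+2\kappa/3$.

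Let $\lambda$ be the top of the spectrum of $z$. By Lemma \ref{lem:entries}(i), $e^{\lambda/\kappa}\le nF(1/\kappa)$, so $\lambda\le\mu+\kappa(2/3+\log n)$. We add the corresponding bound for $-z$ and note that $\osc_\Pi(z)\le\Delta$ by Lemma \ref{lem:product}. The result is
\[ \osc(z)\le\Delta+\kappa\bigl(\tfrac43+2\log n\bigr)\le\sqrt n\,(3+2\log n)\,\Delta.\qedhere\]
\end{proof}

\begin{remark}
We do not know whether the logarithm in Theorem \ref{thm:diam} is needed.
\end{remark}

\section{Metric spectral triples on separable $C^*$-algebras}\label{sect:exist}

In this section, $A$ is an arbitrary separable unital $C^*$-algebra with a filtration $(V_m)$, and $\calA=\bigcup_mV_m$.

\subsection{The path attached to a state}

Let $\omega$ be a state with GNS triple $(\pi_\omega,H_\omega,\xi_\omega)$. Let $P_m$ be the projection onto the finite-dimensional space $\pi_\omega(V_m)\xi_\omega$, let $P_{-1}=0$, and put $Q_m=P_m-P_{m-1}$. The $Q_m$ are mutually orthogonal with sum $1$, and we define the self-adjoint operator
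\[ N_\omega=\sum_{m\ge0}m\,Q_m.\]
The ranges of the $Q_m$ can be pictured as the layers of a blown-up path, as in \cite[Lemma 7.8]{Sw26}, with $N_\omega$ giving the position along the path.

For a single state, $N_\omega$ is a known operator. It generalizes the word-length operator of \cite{Con89}, and it was studied by Voiculescu \cite{Voi90} and by Ozawa and Rieffel \cite{OR05}. The latter proved that it is metric under a Haagerup-type hypothesis. We avoid any such hypothesis by using many states at once.

\begin{lemma}\label{lem:bernstein}
Let $K$ be a Hilbert space, let $z\in V_m\odot B(K)$, and let $k$ be a positive integer or $\infty$. On the dense subspace $\pi_\omega(\calA)\xi_\omega\odot K$,
\[ \Norm{[\min(N_\omega,k)\otimes1,\,(\pi_\omega\otimes\id)(z)]}\le m\Norm{z}.\]
\end{lemma}

\begin{proof}
If $v\in V_m$, then $\pi_\omega(v)$ and its adjoint both map the range of $P_j$ into that of $P_{j+m}$. Hence $Q_i\pi_\omega(v)Q_j=0$ when $|i-j|>m$. Put $M=\min(N_\omega,k)\otimes1$, and note that $|\min(i,k)-\min(j,k)|\le|i-j|$. For unit vectors $\zeta,\zeta'$ in the stated subspace,
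\[ q(t)=\bigl\langle e^{itM}(\pi_\omega\otimes\id)(z)e^{-itM}\zeta,\zeta'\bigr\rangle\]
is therefore a trigonometric polynomial of degree at most $m$, and it is bounded by $\Norm{z}$. Now apply Proposition \ref{prop:classical}(iii).
\end{proof}

\subsection{Compression to a norming pair of vectors}

Fix a weak$^*$ dense sequence $\omega_1,\omega_2,\dots$ in $S(A)$, and abbreviate $\pi_{\omega_j},H_{\omega_j},\xi_{\omega_j},N_{\omega_j}$ to $\pi_j,H_{(j)},\xi_j,N_j$. The next lemma turns approximation in the operator norm into approximation of a single vector. For $V=\C1$ it is the familiar description of the distance to the scalars as the largest standard deviation; see \cite{Rie14}.

\begin{lemma}\label{lem:norming}
For every $a\in A$ and every finite-dimensional subspace $V\subseteq A$,
\[ \dist(a,V)=\sup_j\,\dist\bigl(\pi_j(a)\xi_j,\ \pi_j(V)\xi_j\bigr).\]
\end{lemma}

\begin{proof}
Put $\delta=\dist(a,V)$ and $h(\omega)=\inf_{v\in V}\omega((a-v)^*(a-v))$. The claim is that $\sup_jh(\omega_j)=\delta^2$. Clearly $h\le\delta^2$, so we may assume $\delta>0$.

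By the Hahn--Banach theorem and Proposition \ref{prop:classical}(i), there are a representation $\pi$ and unit vectors $\xi,\eta$ such that
\[ \langle\pi(a)\xi,\eta\rangle=\delta,\qquad \langle\pi(v)\xi,\eta\rangle=0\quad(v\in V).\]
Then $\Norm{\pi(a-v)\xi}\ge\delta$ for all $v\in V$, so the vector state $\omega'$ of $\xi$ has $h(\omega')=\delta^2$.

It remains to pass from $\omega'$ to the dense sequence. The state $\omega''=\sum_j2^{-j}\omega_j$ is faithful. For $0<t<1$, the state $\omega^t=(1-t)\omega'+t\omega''$ is then faithful too, and $h(\omega^t)\ge(1-t)\delta^2$. Choose a basis $(v_i)$ of $V$, and set $\Gamma(\omega)=(\omega(v_i^*v_l))_{i,l}$ and $b(\omega)=(\omega(v_i^*a))_i$. The Gram matrix $\Gamma(\omega)$ is invertible in a weak$^*$ neighborhood of $\omega^t$, and there
\[ h(\omega)=\omega(a^*a)-b(\omega)^*\Gamma(\omega)^{-1}b(\omega).\]
So $h$ is continuous at $\omega^t$, and $\sup_jh(\omega_j)\ge(1-t)\delta^2$. Let $t\to0$.
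\end{proof}

\subsection{The construction}

Theorem \ref{thm:exist} uses the operators $N_j$ themselves, but Theorem \ref{thm:main}(ii) requires slowly growing functions of them. We therefore let $f$ be either $f(t)=t$ or
\begin{equation}\label{eq:profile}
 f(t)=\sum_{l\ge1}\min(t/k_l,1),
\end{equation}
where the $k_l$ are positive integers with $\sum_l1/k_l<\infty$. Put $C_f=1$ in the first case and $C_f=\sum_l1/k_l$ in the second. In both cases $f$ is increasing and unbounded, and $f(0)=0<f(1)$. Given positive numbers $c_j\to\infty$, define
\begin{equation}\label{eq:D}
 H=\bigoplus_jH_{(j)},\qquad D=\bigoplus_j\bigl(f(N_j)+c_j\bigr).
\end{equation}
Direct sums of small Dirac operators were used in the commutative setting in \cite{CI07}, and sums of almost central cutoffs like \eqref{eq:profile} are familiar from \cite{BJ83}.

\begin{proposition}\label{prop:construction}
The triple $(\calA,H,D)$ is a metric spectral triple on $A$. We have $L(v)\le C_f\,m\Norm{v}$ for $v\in V_m$, and
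\begin{equation}\label{eq:jackson}
 \dist(a,V_m)\le\frac{L(a)}{f(m+1)}
\end{equation}
for every $m\ge0$ and every $a\in A$ that preserves the domain of $D$ and has bounded commutator with $D$.
\end{proposition}

\begin{proof}
The representation is faithful because the $\omega_j$ are dense. The layers are finite-dimensional, $f$ is unbounded, and $c_j\to\infty$, so $D$ has compact resolvent.

The algebraic direct sum of the spaces $\pi_j(\calA)\xi_j$ is spanned by eigenvectors of $D$ and is dense. It is thus a core for $D$, and it is invariant under $\calA$. On this core, Lemma \ref{lem:bernstein} gives $\Norm{[D,v]}\le C_f\,m\Norm{v}$ for $v\in V_m$; in the case \eqref{eq:profile} we apply the lemma to each term. It follows that $v$ preserves the domain of $D$ and that the same bound holds there.

Let $a$ be as in the statement. Since $f(N_j)\xi_j=0$, we have $[D,a]\xi_j=f(N_j)\pi_j(a)\xi_j$. Moreover, $f(N_j)\ge f(m+1)$ on the orthogonal complement of the reducing subspace $\pi_j(V_m)\xi_j$. Therefore
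\[ L(a)\ge\Norm{f(N_j)\pi_j(a)\xi_j}\ge f(m+1)\,\dist\bigl(\pi_j(a)\xi_j,\ \pi_j(V_m)\xi_j\bigr).\]
Taking the supremum over $j$ and using Lemma \ref{lem:norming} proves \eqref{eq:jackson}.

Finally, suppose $L(a)\le1$. By \eqref{eq:jackson} with $m=0$, we may subtract a scalar so that $\Norm{a}\le1/f(1)$. For each $m$, the element $a$ then lies within $1/f(m+1)$ of the ball of radius $2/f(1)$ in $V_m$. This ball is compact and $f(m+1)\to\infty$, so the triple is metric by Proposition \ref{prop:rieffel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Apply Proposition \ref{prop:construction} with $f(t)=t$ and $c_j=2^j$. Only the summability remains to be checked. For $\lambda\ge2$, at most $\log_2\lambda$ summands of $D$ have an eigenvalue in $[0,\lambda]$, and each has at most $\dim V_{\lfloor\lambda\rfloor}$ such eigenvalues. If $\dim V_m=O(m^\delta)$, the counting function of $D$ is thus $O(\lambda^\delta\log\lambda)$, which gives $p$-summability for $p>\delta$.
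\end{proof}

\begin{example}\label{ex:circle}
Let $A=C(\mathbb T)$, let $V_m$ consist of the trigonometric polynomials of degree at most $m$, and let $a(\theta)=e^{i(m+1)\theta}$. Then $a\in V_{m+1}$ and $\dist(a,V_m)=\Norm{a}=1$. The two inequalities in \eqref{eq:BJ} give $m+1\le L(a)\le m+1$, so both are equalities for this element.
\end{example}

The operator \eqref{eq:D} is positive, so its $K$-homology class is zero. This is easily remedied.

\begin{corollary}\label{cor:K}
If $A$ is a separable unital $C^*$-algebra, then every class in $K^0(A)$ or $K^1(A)$ is represented by a metric spectral triple.
\end{corollary}

\begin{proof}
By the theorem of Baaj and Julg \cite{BJ83}, the class is represented by a triple $(\calA_0,H_0,D_0)$ that satisfies our definition, except that the representation may not be faithful. Choose a filtration generated by a countable dense subset of $\calA_0$, and let $(\calA,H,D)$ be given by Theorem \ref{thm:exist}, doubled if the class is even. Up to a compact operator, the bounded transform of $D$ is $1$ or $1\otimes\sigma_1$, so it defines a degenerate cycle. Hence $(\calA,H_0\oplus H,D_0\oplus D)$ represents the given class. Its seminorm dominates that of $D$, so it is metric by Proposition \ref{prop:rieffel}.
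\end{proof}

\begin{remark}
For every countable group $G$, Theorem \ref{thm:exist} gives metric spectral triples with algebra $\C G$ on both $C^*_r(G)$ and $C^*(G)$. It does not decide whether a word-length operator on $\ell^2(G)$ is metric by itself; that operator corresponds to just one state, the canonical trace.
\end{remark}

\section{Products that are not metric}\label{sect:fail}

We now combine the mechanism of Section \ref{sect:example} with the triples of Section \ref{sect:exist}. Fix filtrations $(V_m)$ of $A$ and $(W_m)$ of $B$, with unions $\calA$ and $\calB$.

\subsection{Elements that finite-rank operators do not see}

The first lemma produces a substitute for the projection $\Omega\Omega^*$.

\begin{lemma}\label{lem:entangled}
Suppose that neither $A$ nor $B$ is subhomogeneous. For every $\ep>0$ there is a positive $z\in\calA\odot\calB$ with $\Norm{z}=1$ and $\Norm{z}_\Pi\le\ep$.
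\end{lemma}

\begin{proof}
Take $n\ge4/\ep$. Choose an irreducible representation $\pi$ of $A$ containing orthonormal vectors $e_1,\dots,e_n$. Applying Proposition \ref{prop:classical}(ii) to the real and imaginary parts of $e_ie_1^*$, we find $x_1,\dots,x_n\in A$ with
\[ \pi(x_i)e_1=e_i,\qquad \pi(x_i)^*e_j=\delta_{ij}e_1.\]
The element $g=\sum_ix_ix_i^*$ satisfies $\pi(g)e_j=e_j$ for all $j$. After replacing $x_i$ by $\max(g,1)^{-1/2}x_i$, we therefore have
\[ \sum_ix_ix_i^*\le1,\qquad \pi(x_i)^*e_j=\delta_{ij}e_1.\]
Choose $\pi'$, $e_i'$ and $y_i\in B$ in the same way, and put
\[ w=n^{-1/2}\sum_ix_i\otimes y_i,\qquad \Omega=n^{-1/2}\sum_je_j\otimes e_j'.\]
Then $(\pi\otimes\pi')(w)^*\Omega=e_1\otimes e_1'$, so $\Norm{ww^*}\ge1$.

Given a product state $\varphi\otimes\psi$, put $p_i=\varphi(x_ix_i^*)$ and $q_i=\psi(y_iy_i^*)$. Both $\sum_ip_i$ and $\sum_iq_i$ are at most $1$, and the Cauchy--Schwarz inequality gives
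\[ (\varphi\otimes\psi)(ww^*)=\frac1n\sum_{i,j}\varphi(x_ix_j^*)\,\psi(y_iy_j^*)\le\frac1n\Bigl(\sum_i\sqrt{p_iq_i}\Bigr)^2\le\frac1n.\]
Now approximate $w$ by $u\in\calA\odot\calB$ so closely that $\Norm{uu^*}\ge1/2$ and $\Norm{uu^*}_\Pi\le2/n$, and take $z=uu^*/\Norm{uu^*}$.
\end{proof}

The second lemma is proved by compressing to the range of the finite-rank operator. Its bound does not depend on the representation.

\begin{lemma}\label{lem:finiterank}
Let $A$ and $B$ be represented unitally on Hilbert spaces $K_1$ and $K_2$. Let $z\in A\otimes B$ satisfy $0\le z\le1$, and let $R$ be a self-adjoint contraction on $K_1$ of rank at most $r$. Then
\[ \Norm{[R\otimes1,z]}\le2\sqrt{r\Norm{z}_\Pi}.\]
The same holds with the two factors interchanged.
\end{lemma}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of the range of $R$, let $\varphi_i$ be the corresponding vector states of $A$, and let $P=\sum_ie_ie_i^*$. Since $R=PR$, the commutator has norm at most $2\Norm{z(P\otimes1)}$. Using $z^2\le z$, we get
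\[ \Norm{z(P\otimes1)}^2\le\sum_i\Norm{z(e_ie_i^*\otimes1)z}\le\sum_i\Norm{(\varphi_i\otimes\id)(z^2)}\le r\Norm{z}_\Pi.\qedhere\]
\end{proof}

\subsection{The choice of scales}

Each term of \eqref{eq:profile} gives an operator that differs from the identity by an operator of finite rank. We choose the scales $k_l$ and the test elements alternately, so that Lemma \ref{lem:finiterank} controls the earlier terms and Lemma \ref{lem:bernstein} controls the later ones.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Put $k_1=1$. Given $k_1,\dots,k_n$, let $r_n=\max(\dim V_{k_n},\dim W_{k_n})$. By Lemma \ref{lem:entangled}, choose a positive $z_n\in\calA\odot\calB$ with
\begin{equation}\label{eq:zn}
 \Norm{z_n}=1,\qquad \Norm{z_n}_\Pi\le\frac{16^{-n}}{4n^2r_n}.
\end{equation}
Choose $m_n$ with $z_n\in V_{m_n}\odot W_{m_n}$, and then an integer
\begin{equation}\label{eq:kn}
 k_{n+1}\ge\max(2k_n,\ 2\cdot4^nm_n).
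\end{equation}
Then $\sum_l1/k_l\le2$. Define $f$ by \eqref{eq:profile}, and let $\calT_1$ and $\calT_2$ be the triples \eqref{eq:D} on $A$ and $B$ built from this $f$. Both are metric by Proposition \ref{prop:construction}.

We estimate $\partial_1z_n$. It is block diagonal, and on a dense subspace its $j$th block is
\[ \sum_{l\ge1}\bigl[\min(N_j/k_l,1)\otimes1,\ z_n\bigr].\]
For $l\le n$, the operator $1-\min(N_j/k_l,1)$ is a positive contraction of rank at most $\dim V_{k_l}\le r_n$. By Lemma \ref{lem:finiterank} and \eqref{eq:zn}, these $n$ terms have total norm at most
\[ 2n\sqrt{r_n\Norm{z_n}_\Pi}\le4^{-n}.\]
By Lemma \ref{lem:bernstein} and \eqref{eq:kn}, the remaining terms have total norm at most
\[ \sum_{l>n}\frac{m_n}{k_l}\le\frac{2m_n}{k_{n+1}}\le4^{-n}.\]
Thus $\Norm{\partial_1z_n}\le2\cdot4^{-n}$, and the same bound holds for $\partial_2z_n$. By Lemma \ref{lem:product}(i), $L(4^{n-1}z_n)\le1$ in $\calT_1\times\calT_2$.

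Choose states $\rho_n$ of $A\otimes B$ with $\rho_n(z_n)=1$, and put $\rho=\sum_{n\ge1}2^{-n}\rho_n$. Since $z_n\ge0$, we have $\rho(z_n)\ge2^{-n}$. For any product state $\omega$, the distance from $\rho$ to $\omega$ is therefore at least
\[ 4^{n-1}\bigl(\rho(z_n)-\omega(z_n)\bigr)\ge4^{n-1}\bigl(2^{-n}-16^{-n}\bigr)\]
for every $n$. Hence this distance is infinite.

If $A=B$, we use the same filtration, states and constants $c_j$ in both factors, and then $\calT_1=\calT_2$. Finally, suppose that $A$ is residually finite-dimensional. By \cite[Theorem 2.4]{EL92}, the states with finite-dimensional GNS space are weak$^*$ dense in $S(A)$, so we may choose the $\omega_j$ among them. Let $\nu_j=\dim H_{(j)}$ and $c_j=2^{j+\nu_j}$. The constants $c_j$ do not affect any commutator, and for every $p>0$,
\[ \Tr D^{-p}\le\sum_j\nu_j\,2^{-p(j+\nu_j)}<\infty.\]
The same choice can be made for $B$.
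\end{proof}

\begin{remark}
The elements $z_n$ lie in $\calA\odot\calB$, so enlarging the algebra of the product does not restore the metric property. By \eqref{eq:jackson}, the factors remain metric when $\calA$ and $\calB$ are replaced by the algebras of all elements with bounded commutator. Theorem \ref{thm:main}(ii) is thus independent of the usual choices of domain. Taking $\calT_1=\calT_2$ also shows that the matricial hypothesis of \cite{Kaa24} does not follow from the metric property.
\end{remark}

\begin{example}
Theorem \ref{thm:main}(ii) applies with $A=B$ equal to the CAR algebra, an irrational rotation algebra, or any other infinite-dimensional simple separable unital $C^*$-algebra. It also applies to the unitization of the $c_0$-direct sum $\bigoplus_nM_n(\C)$. This algebra is residually finite-dimensional, so it has a metric spectral triple that is $p$-summable for all $p>0$ and whose square has infinite diameter.
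\end{example}

\section*{Declaration of Generative AI Use}

The results and text of this paper were produced by Claude, an AI system.

\begin{thebibliography}{HSWZ13}

\bibitem[AS94]{AS94} S.~Aida and D.~Stroock, \textit{Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities}, Math. Res. Lett. \textbf{1} (1994), 75--86.

\bibitem[BJ83]{BJ83} S.~Baaj and P.~Julg, \textit{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 875--878.

\bibitem[CR17]{CR17} M.~Christ and M.~A. Rieffel, \textit{Nilpotent group $C^*$-algebras as compact quantum metric spaces}, Canad. Math. Bull. \textbf{60} (2017), 77--94.

\bibitem[CI06]{CI06} E.~Christensen and C.~Ivan, \textit{Spectral triples for AF $C^*$-algebras and metrics on the Cantor set}, J. Operator Theory \textbf{56} (2006), 17--46.

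\bibitem[CI07]{CI07} E.~Christensen and C.~Ivan, \textit{Sums of two-dimensional spectral triples}, Math. Scand. \textbf{100} (2007), 35--60.

\bibitem[Con89]{Con89} A.~Connes, \textit{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem[DM13]{DM13} F.~D'Andrea and P.~Martinetti, \textit{On Pythagoras' theorem for products of spectral triples}, Lett. Math. Phys. \textbf{103} (2013), 469--492.

\bibitem[EL92]{EL92} R.~Exel and T.~A. Loring, \textit{Finite-dimensional representations of free product $C^*$-algebras}, Internat. J. Math. \textbf{3} (1992), 469--476.

\bibitem[FL24]{FL24} C.~Farsi and F.~Latr\'emoli\`ere, \textit{Collapse in noncommutative geometry and spectral continuity}, arXiv:2404.00240.

\bibitem[HSWZ13]{HSWZ13} A.~Hawkins, A.~Skalski, S.~White, and J.~Zacharias, \textit{On spectral triples on crossed products arising from equicontinuous actions}, Math. Scand. \textbf{113} (2013), 262--291.

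\bibitem[HZ17]{HZ17} A.~Hawkins and J.~Zacharias, \textit{Spectral metric spaces on extensions of $C^*$-algebras}, Comm. Math. Phys. \textbf{350} (2017), 475--506.

\bibitem[Kaa24]{Kaa24} J.~Kaad, \textit{External products of spectral metric spaces}, J. Math. Anal. Appl. (2024).

\bibitem[Mur90]{Mur90} G.~J. Murphy, \textit{$C^*$-Algebras and Operator Theory}, Academic Press, 1990.

\bibitem[OR05]{OR05} N.~Ozawa and M.~A. Rieffel, \textit{Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

\bibitem[Rie98]{Rie98} M.~A. Rieffel, \textit{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem[Rie14]{Rie14} M.~A. Rieffel, \textit{Standard deviation is a strongly Leibniz seminorm}, New York J. Math. \textbf{20} (2014), 35--56.

\bibitem[Sw26]{Sw26} E.~Swartz, \textit{The effect of edge deletion on noncommutative distances on graphs}, arXiv:2610.07718.

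\bibitem[Tak79]{Tak79} M.~Takesaki, \textit{Theory of Operator Algebras I}, Springer, 1979.

\bibitem[Voi90]{Voi90} D.~Voiculescu, \textit{On the existence of quasicentral approximate units relative to normed ideals. Part I}, J. Funct. Anal. \textbf{91} (1990), 1--36.

\end{thebibliography}

\end{document}
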